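# The talented monoid detects $\mathcal Z$-stability and pure infiniteness of higher-rank graph $C^*$-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be a row-finite $k$-graph without sources, with talented monoid $T_\Lambda$. We prove that $C^*(\Lambda)$ is $\mathcal Z$-stable if and only if no quotient of $T_\Lambda$ has an atom. It is purely infinite, equivalently $\mathcal O_\infty$-stable, if and only if $T_\Lambda$ has no nontrivial invariant state. Neither cofinality nor aperiodicity is assumed. Consequently every simple $k$-graph $C^*$-algebra has nuclear dimension at most one, and $T_\Lambda$ determines a simple 2-graph $C^*$-algebra up to stable isomorphism when its traces are gauge-invariant.

## 1. Introduction

All $k$-graphs are row-finite and have no sources. The *talented monoid* $T_\Lambda$ has generators $v(m)$, for $v\in\Lambda^0$ and $m\in\mathbb Z^k$, and relations
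$$v(m)=\sum_{\lambda\in v\Lambda^n}s(\lambda)(m+n)\qquad(n\in\mathbb N^k).$$
The group $\mathbb Z^k$ acts by shifting $m$. Forgetting $m$ gives the graph monoid $M_\Lambda$.

A *quotient* of $T_\Lambda$ means a quotient by a $\mathbb Z^k$-order ideal, possibly zero. A *state* is an invariant monoid homomorphism $T_\Lambda\to[0,\infty]$, or equivalently a homomorphism $M_\Lambda\to[0,\infty]$. It is *trivial* if its values lie in $\{0,\infty\}$. A monoid is *almost unperforated* if $(n+1)x\le ny$ implies $x\le y$.

### Previous results

Hazrat, Mukherjee, Pask and Sardar [HMPS] identified $T_\Lambda$ with the type semigroup of a skew-product groupoid, and asked when it classifies Steinberg algebras and groupoid $C^*$-algebras. They showed that it detects cofinality, and that the Kumjian–Pask algebra is semisimple exactly when $T_\Lambda$ is atomic and the action is free. For semisimple algebras, a finitely generated $T_\Lambda$ determines the algebra [HMPS, Theorems 5.13, 5.15]. In general it does not determine the graded isomorphism class [HMPS2].

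Hazrat, Li and Mukherjee [HLM] ask which structural types $T_\Lambda$ detects, and give a sufficient condition for purely infinite simplicity. The other results closest to ours are these.

* Pure infiniteness is characterised for unital simple $k$-graph algebras in [PSS]. Pask [Pa] obtains $\mathcal O_\infty$-stability for purely infinite $k$-graph algebras of topological dimension zero.
* Almost unperforation of the type semigroup gives the stably finite/purely infinite dichotomy for simple algebras [BL, RS]. After the subexponential case [DZ], comparison theorems have recently been proved for actions of amenable groups [C1], and for fibrewise supramenable and minimal amenable groupoids [C2, C3].
* Almost finiteness and almost elementariness give $\mathcal Z$-stability for minimal amenable groupoids; see [MW] and also [C3, C4]. Both properties force the nontrivial isotropy to be null for invariant measures. This can fail even when $C^*(\Lambda)$ is simple (Example 6.2).
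* For $k=1$, the monoid $M_\Lambda$ is unperforated [AMP] and $C^*(\Lambda)$ has finite nuclear dimension [ND], so $\mathcal Z$-stability can be decided using [RT]. Finiteness of the nuclear dimension of simple 2-graph algebras is recorded as open in [aHW].

### New results

**Theorem A.** *Let $\Lambda$ be any $k$-graph.*

1. *The following are equivalent:*
   * *(a) $C^*(\Lambda)\cong C^*(\Lambda)\otimes\mathcal Z$;*
   * *(b) $C^*(\Lambda)$ has no nonzero elementary subquotient;*
   * *(c) no quotient of $T_\Lambda$ has an atom.*
2. *The following are equivalent:*
   * *(a) $C^*(\Lambda)\cong C^*(\Lambda)\otimes\mathcal O_\infty$;*
   * *(b) $C^*(\Lambda)$ is purely infinite;*
   * *(c) every state is trivial;*
   * *(d) $2v\le v$ in $M_\Lambda$ for every vertex $v$.*

In particular, a simple $C^*(\Lambda)$ is elementary or $\mathcal Z$-stable. It therefore has nuclear dimension at most one [CETWW]. This gives a classification result beyond the atomic case.

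**Theorem B.** *Let $\Lambda,\Omega$ be 2-graphs whose $C^*$-algebras are simple and have only gauge-invariant traces. If $T_\Lambda\cong T_\Omega$ as $\mathbb Z^2$-monoids, then $C^*(\Lambda)$ and $C^*(\Omega)$ are stably isomorphic. They are isomorphic if the vertex sets are finite and the monoid isomorphism preserves $\sum_v v(0)$.*

Traces here are densely defined and lower semicontinuous. The trace hypothesis holds for algebras that are purely infinite, have real rank zero, or have a unique trace up to scalars. It cannot be dropped (Example 6.2).

The proof of Theorem A needs comparison without minimality. For an ample groupoid $\mathcal G$ with a cocycle $c$ into a group $\Gamma$, write $T_{\mathcal G}=\operatorname{Typ}(\mathcal G\times_c\Gamma)$.

**Theorem C.** *Let $\mathcal G$ be an ample Hausdorff groupoid and $\Gamma$ a discrete group of locally subexponential growth. Let $c:\mathcal G\to\Gamma$ be a continuous cocycle that is injective on each isotropy group. If $T_{\mathcal G}$ is almost unperforated, then so is $\operatorname{Typ}(\mathcal G)$. In particular, $M_\Lambda$ is almost unperforated for every $k$-graph.*

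For $k=2$ this cannot be improved to unperforation (Example 6.3). The cofinal case, and the resulting dichotomy for simple $C^*$-algebras, overlap with [C2, C3] and are not claimed as new. Our proofs do not use [C1]–[C4].

**Sources of ideas.** Section 3 uses Hopcroft–Karp augmenting paths, as in [EL, DZ, C1], and a sparse reserve set suggested by [MU]. The tiling in Section 4 is in the spirit of [CFW]. Section 5 proves a nonsimple substitute for property (SI) of [MS].

## 2. Preliminaries

*Bisection* always means compact open bisection. A bisection $B$ is *homogeneous* if $c$ is constant on it. We write $B(x)$ and $B(O)$ for its action on points and sets. Juxtaposition denotes the product of sets of arrows, so $BO$ is the restriction of $B$ to $O$.

The monoid $\operatorname{Typ}(\mathcal G)$ is $C_c(\mathcal G^{(0)},\mathbb N)$ modulo the equivalence relation $\sum 1_{s(B_i)}\sim\sum 1_{r(B_i)}$ [RS]. For compact open sets, $[O]\le[O']$ means that some bisection has source $O$ and range in $O'$.

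A *tower* is a finite family of bisections $B_i$ with a common source, called its base, and with disjoint ranges. Its *fibres* are the sets $\{B_i(z)\}_i$.

**Lemma 2.1.** *Given finitely many towers, one can shrink their bases to compact open subsets so that the remaining fibres are pairwise disjoint and every original fibre meets a remaining one.*

*Proof.* Treat the towers in turn, keeping the fibres that miss all fibres kept earlier. ∎

For a $k$-graph we use the path groupoid [KP]
$$\mathcal G_\Lambda=\{(x,m-n,y):x,y\in\Lambda^\infty,\ \sigma^mx=\sigma^ny\},\qquad c(x,q,y)=q.$$
Let $Z(\lambda)$ be the cylinder of $\lambda$, and put $S_\lambda=\{(\lambda z,d(\lambda),z):z\in Z(s(\lambda))\}$. Then $C^*(\Lambda)=C^*(\mathcal G_\Lambda)$, with $s_\lambda=1_{S_\lambda}$. Every bisection is a finite disjoint union of sets $S_\alpha S_\beta^{-1}$.

We use the following facts from [HMPS, §§3–5].

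* $T_\Lambda\cong T_{\mathcal G_\Lambda}$ and $M_\Lambda\cong\operatorname{Typ}(\mathcal G_\Lambda)$. So states can be evaluated on compact open sets.
* $T_\Lambda$ is a direct limit of copies of $\mathbb N\Lambda^0$, and hence is unperforated. Its atoms are the $v(m)$ for which $Z(v)$ is a singleton.
* Its quotients are the monoids $T_{\Lambda/H}$, for $H\subseteq\Lambda^0$ hereditary and saturated.

Two bisections containing the same arrow agree near its source. We apply this through the following observation.

**(R)** If a homogeneous bisection $g\subseteq\mathcal G_\Lambda$ fixes $B(z)$, then $B^{-1}gB$ contains $(z,c(g),z)$. Thus the germ of $B^{-1}gB$ at $z$ depends only on $c(g)$.

## 3. Proof of Theorem C

Suppose $(n+1)x\le ny$ with $n\ge1$ and $x\neq0$. Taking the product of $\mathcal G$ with a finite pair groupoid changes neither monoid. So we may assume $x=[X]$ and $y=[Y]$ for disjoint compact open sets $X,Y$. Choose bisections $B_i$ with
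$$\sum_i1_{s(B_i)}=(n+1)1_X,\qquad\sum_i1_{r(B_i)}\le n1_Y.$$
Put $E=X\cup Y\cup\bigcup_i(B_i\cup B_i^{-1})$ and $F=c(E)$. Joining $z$ to $B_i(z)$ defines a bipartite graph on $X\sqcup Y$. Two points are within distance $\ell$ exactly when an arrow of $E^\ell$ joins them.

**Step 1: transport and rounding.** Functions in this step are locally constant, compactly supported and $\mathbb Q_{\ge0}$-valued. Write $f\preceq_\ell f'$ if some function $\theta$ on $\mathcal G$, supported in $c^{-1}(F^\ell)$, satisfies $s_*\theta\ge f$ and $r_*\theta\le f'$. Here $s_*$ and $r_*$ sum over fibres.

These relations can be added and scaled. Moreover, $f\preceq_\ell f'\preceq_{\ell'}f''$ implies $f\preceq_{\ell+\ell'}f''$. To see this, decrease the second witness so that $s_*\theta'=r_*\theta=:u$. Then use the convolution $\theta'*u^{-1}*\theta$, with $u$ inverted on its support.

For compact open sets $A,W$ we claim
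$$2|F^\ell|\,1_A\preceq_\ell1_W\quad\Longrightarrow\quad[A]\le[W].\tag{3.1}$$
Write a witness as $\frac1N\sum_j1_{C_j}$, with $C_j$ homogeneous bisections. Partition $A$ into compact open sets $A_g$, $g\in F^\ell$, such that $\sum_{c(C_j)=g}1_{s(C_j)}\ge2N$ on $A_g$. In $T_{\mathcal G}$, the element $a=\sum_g[A_g\times\{g\}]$ satisfies
$$2Na\le\sum_j[s(C_j)\times\{c(C_j)\}]=\sum_j[r(C_j)\times\{1\}]\le N[W\times\{1\}].$$
Hence $a\le[W\times\{1\}]$. Forgetting the group coordinate proves (3.1).

**Step 2: a reserve.** Put
$$K=n+1,\qquad p=2K+1,\qquad\rho=\frac{(n+1)^2}{n(n+2)}>1,\qquad D=\max_z|zE^{4K}|.$$
By subexponential growth, choose $L$ with $\rho^L>2KD|F^{4pL}|$. The set
$$Y_0=\{z\in Y:|YE^{4pL}z|\ge\rho^L\}$$
is compact open. For $z\in Y_0$, some $K+1$ arrows of $YE^{4pL}z$ have the same degree. Their ranges are distinct, because $c$ is injective on isotropy. So the component of $z$ contains at least $K$ other points of $Y$, and hence contains $K$ such points within distance $2K$ of $z$.

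By compactness and Lemma 2.1, there is a tower inside $Y$ with base $W\subseteq Y_0$, consisting of $W$ and $K$ further bisections in $E^{2K}$, such that every point of $Y_0$ is within distance $4K$ of $W$. The indicator function of $WE^{4K}$ shows that
$$1_{Y_0}\preceq_{4K}D1_W.\tag{3.2}$$

For $S\subseteq X$, let $N(S)$ be its set of neighbours. Let $N'(S)$ be the set of points of $Y\setminus W$ within distance $p$ of $S$. If $S$ is compact open, the $B_i$ and the tower give
$$\tfrac{n+1}n1_S\preceq_11_{N(S)},\qquad1_{N(S)\cap W}\preceq_{2K}\tfrac1K1_{N'(S)}.$$
Also $N(S)\setminus W\subseteq N'(S)$. The same reasoning applies to cardinalities. Thus
$$\rho1_S\preceq_p1_{N'(S)}\ \ (S\text{ compact open}),\qquad\rho|S|\le|N'(S)|\ \ (S\text{ finite}).\tag{3.3}$$

**Step 3: a matching.** A *matching* is a bisection $M\subseteq(Y\setminus W)E^pX$. It defines a directed graph with edges $z\to z'$ for $z'\in N'(\{z\})$, and $M(z)\to z$ for $z\in s(M)$. An *augmenting path* is a directed path from an unmatched point of $X$ to an unmatched point of $Y\setminus W$. We claim that some matching has no augmenting path of length at most $2L$.

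Suppose the shortest augmenting paths for $M$ have length $\ell$. Let $\delta$ be the directed distance from the unmatched part of $X$. The $j$th vertex of any such path has $\delta=j$, so these paths are the fibres of finitely many towers. Choose a disjoint family by Lemma 2.1. Along each chosen path $(z_0,\dots,z_\ell)$, rematch $z_{2j}$ with $z_{2j+1}$. This gives a new matching, and all newly created directed edges decrease $\delta$.

A new augmenting path of length at most $\ell$ would have to increase $\delta$ by one at every step. It would therefore use no new edge, be an old shortest path, and meet a chosen path. The common vertex is now matched, so it is not an endpoint. But a path through it must use its new matching edge, a contradiction. So the shortest length has increased. Iterating from the empty matching proves the claim.

**Step 4: conclusion.** Take $M$ as in the claim, and put $A=X\setminus s(M)$. Set $S_0=A$ and $S_{j+1}=M^{-1}(N'(S_j))$. For $j<L$, every point of $N'(S_j)$ is matched. With $Q=N'(S_{L-1})$, (3.3) gives
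$$\rho^L1_A\preceq_{2pL}1_Q.$$

Starting instead from a single point $a\in A$ produces a set $Q_a\subseteq Y$ of at least $\rho^L$ points, all within distance $2pL$ of $a$. Hence $Q_a\subseteq Y_0$, and so $Q=\bigcup_aQ_a\subseteq Y_0$. By (3.2), $\rho^L1_A\preceq_{4pL}D1_W$. Now (3.1) gives $[A]\le[W]$, and
$$[X]=[s(M)]+[A]\le[Y\setminus W]+[W]=[Y].\qquad∎$$

**Corollary 3.1.** *Let $x,y\in M_\Lambda$ with $x\le Ky$ for some $K$. If $\nu(x)<1$ for every state with $\nu(y)=1$, then $x\le y$.*

*Proof.* By [OPR, Proposition 2.1], these hypotheses imply $(n+1)x\le ny$ for some $n$. Apply Theorem C. ∎

## 4. Split sets

In this section we assume:

**(∗)** No orbit of $\mathcal G_\Lambda$ has an isolated point.

Thus an orbit that meets an open set meets it in infinitely many points.

Fix $n$ and a finite set $\mathcal H$ of homogeneous bisections, closed under inverses. Call $x$ and $h(x)$ *adjacent* for $h\in\mathcal H$. A compact open set $U$ is *$(\mathcal H,n)$-split* if there are bisections $e_{ij}$, $1\le i,j\le n$, such that:

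* the $e_{ij}$ multiply as matrix units, and $U=\bigsqcup_ie_{ii}$;
* each $e_{ij}$ commutes with $UhU$ for every $h\in\mathcal H$.

A compact open subset of $U$ invariant under the $e_{ij}$ is split. So is the union of two disjoint, nonadjacent split sets.

A *cell* is the intersection of a compact open set with the fixed-point sets of finitely many homogeneous bisections. If $P$ is a cell and $B$ a bisection, then $\{z\in P:B(z)\in P\}$ is relatively clopen in $P$. Indeed, by (R), $B^{-1}gB=g$ near such a point $z$ for each $g$ defining $P$.

**Proposition 4.1.** *For every compact open $Y$ and $\delta>0$, there is a split set $U\subseteq Y$ with $\nu(Y\setminus U)\le\delta\nu(Y)$ for all states $\nu$.*

*Proof.* Only states with $0<\nu(Y)<\infty$ matter. After normalisation they give invariant probability measures on $Y$. Let $\mathcal M$ be the compact set of all such measures, which we may assume nonempty. Extend each $\mu\in\mathcal M$ invariantly to the saturation of $Y$. Put $\eta=\delta/3$.

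A pair $(U,R)$ of disjoint, nonadjacent compact open subsets of $Y$ is *good* if $U$ is split and
$$\Delta(U,R):=\sup_{\mu\in\mathcal M}\big(\mu(Y\setminus(U\cup R))-\eta\,\mu(Y\setminus R)\big)<\eta.$$
The pair $(\emptyset,Y)$ is good. It suffices to find a good pair with $\mu(R)\le\eta$ for all $\mu$.

**Step 1: removing a family of tiles.** Let $(U,R)$ be good and let $P\subseteq Z(w)$ be a cell. Let $(\lambda_a)_{a\in T}$ be finitely many paths with source $w$ and $Z(\lambda_a)\subseteq Y$, such that the sets $\lambda_aP$ are disjoint subsets of $R$. Let $\partial\subseteq T$ satisfy $|\partial|<\eta|T|$. Suppose that for each $a\notin\partial$ and $h\in\mathcal H$, either

* (i) $h(\lambda_aP)\cap R=\emptyset$, or
* (ii) there is $b\in T$ with $h(\lambda_az)=\lambda_bz$ for all $z\in P$.

*Then there is a good pair $(U',R')$ with $R'\subseteq R\setminus\bigcup_a\lambda_aP$.*

*Dividing $P$.* Enumerate the countably many towers of height $n$ in $Z(w)$ whose first bisection is the identity on the base. Starting with $P_0=P$, obtain $P_j$ by removing those fibres of the $j$th tower that lie in $P_{j-1}$. By the observation on cells, each $P_j$ is a cell.

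The set $\bigcap_jP_j$ meets each orbit in fewer than $n$ points. It is null for every $\mu$, because $\mu$ is finite and invariant on $Z(w)$, where all orbits are infinite. Choose decreasing compact open sets $N_j$ with $P_j\subseteq N_j\subseteq Z(w)$ and $\bigcap N_j=\bigcap P_j$. By Dini's theorem, some $N=N_j$ satisfies
$$|T|\sup_\mu\mu(N)<\eta-\Delta(U,R).$$
Gluing the finitely many towers used so far on small disjoint neighbourhoods, we get
$$P=P_j\sqcup B_1(P')\sqcup\dots\sqcup B_n(P'),$$
where $P'$ is compact, the $B_i$ are bisections defined near $P'$, and $B_1$ is an identity.

*Thickening $P'$.* Put $C_{a,i}=S_{\lambda_a}B_i$. In case (ii), put $g_{a,h}=S_{\lambda_b}^{-1}hS_{\lambda_a}$. This is a homogeneous bisection fixing $P$ pointwise. By (R), there is a compact open neighbourhood $\widetilde O\subseteq Z(w)$ of $P'$ such that:

* the $C_{a,i}$ are defined on $\widetilde O$ and map it to disjoint subsets of $R$;
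* in case (i), $hC_{a,i}(\widetilde O)\cap R=\emptyset$;
* in case (ii), the bisections $hC_{a,i}$ and $C_{b,i}g_{a,h}$ are defined and agree on $\widetilde O$.

List the $g_{a,h}$ as $g_1,\dots,g_q$, and fix $J$ with $|\partial|/|T|+q/J\le\eta$. Choose a compact open neighbourhood $O_0\subseteq\widetilde O$ of $P'$ on which all words of length at most $(q+2)J$ in the $g_l^{\pm1}$ are defined, take values in $\widetilde O$, and depend only on their exponent sums. This is possible by (R). Put
$$O=\bigcup_{0\le i_1,\dots,i_q<J}g_1^{i_1}\cdots g_q^{i_q}(O_0),\qquad O_l'=\{z\in O:g_l(z)\notin O\}.$$
A point of $O_l'$ can only be represented with $i_l=J-1$. So the sets $g_l^{-i}(O'_l)$, $0\le i<J$, lie in $O$. They are disjoint, since the points of the $i$th set first leave $O$ after $i+1$ applications of $g_l$. Hence $O^\circ=O\setminus\bigcup_lO'_l$ satisfies $\mu(O\setminus O^\circ)\le q\mu(O)/J$.

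*Updating the pair.* Set
$$U_1=\bigcup_{a\notin\partial,\ i}C_{a,i}(O^\circ),\qquad R_1=R\setminus\bigcup_{a\in T,\ i}C_{a,i}(O).$$
Then $U_1$ is adjacent neither to $U$ nor to $R_1$. The bisection $U_1hU_1$ is the union of the sets $C_{b,i}O^\circ g_{a,h}O^\circ C_{a,i}^{-1}$, over all $i$ and all instances of (ii) with $a,b\notin\partial$. So $U_1$ is split by
$$e_{ij}=\bigcup_{a\notin\partial}C_{a,i}O^\circ C_{a,j}^{-1}.$$
The choice of $J$ gives $\mu((R\setminus R_1)\setminus U_1)\le\eta\mu(R\setminus R_1)$. Therefore $\Delta(U\cup U_1,R_1)\le\Delta(U,R)$. By the choice of $N$, the pair $(U\cup U_1,\ R_1\setminus\bigcup_a\lambda_aN)$ is good. This proves Step 1.

**Step 2: a stopping condition.** Let $G=[L,2L]^k\cap\mathbb Z^k$, and let $G^\circ$ consist of those $m\in G$ with $m+c(h)\in G$ for all $h\in\mathcal H$. Take $L$ so large that $|G\setminus G^\circ|\le\eta^2|G|$ and, whenever $d(\lambda)\in G$:

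* $Z(\lambda)$ is contained in $Y$ or disjoint from it;
* each $hS_\lambda$ is empty or of the form $S_{\lambda'}$.

Let $I_w$ be the finite set of paths $\lambda$ with source $w$, degree in $G$, and $Z(\lambda)\subseteq Y$. Let $I_w^\circ$ consist of those with degree in $G^\circ$. Only finitely many $I_w$ are nonempty. For $z\in Z(w)$, put $I_R(z)=\{\lambda\in I_w:\lambda z\in R\}$. Call $z$ *unfinished* if
$$\eta|I_R(z)|>|I_w\setminus I_w^\circ|.$$
If no point is unfinished, integration over $z$ gives $\eta|G|\mu(R)\le|G\setminus G^\circ|$. Then $\mu(R)\le\eta$, as required.

**Step 3: termination.** The *type* of $z\in Z(w)$ is $(w,\sim_z,I_R(z))$, where $\lambda\sim_z\lambda'$ means $\lambda z=\lambda'z$ for $\lambda,\lambda'\in I_w$. Order the finitely many types with $I_w\ne\emptyset$ by increasing number of classes, then by decreasing size of the last entry, breaking ties arbitrarily. When $R$ shrinks, finished points stay finished and no type moves earlier. So it suffices to eliminate the earliest type $(w,\sim,I')$ of an unfinished point.

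The points of this type form the set
$$\{z\in Z(w):I_R(z)=I',\ \lambda z=\lambda'z\text{ whenever }\lambda\sim\lambda'\},$$
since a point of this set with further coincidences would be unfinished and of earlier type. This set is a cell. Cover it by finitely many compact open sets $O\subseteq Z(w)$ with $\lambda O\cap\lambda'O=\emptyset$ for $\lambda\not\sim\lambda'$. Treat these sets in turn. At each stage let $P$ be the cell of points of $O$ that still have the given type, and assume $P\neq\emptyset$.

For $t\ge1$, let $T_t$ be the set of $\sim$-classes $a\subseteq I'$ with $|a|\ge t$. Let $\partial_t$ consist of those $a\in T_t$ with $|a\cap I_w^\circ|<t$. Then
$$\sum_t|\partial_t|\le|I_w\setminus I_w^\circ|<\eta|I'|=\eta\sum_t|T_t|.$$
Fix $t$ with $|\partial_t|<\eta|T_t|$, and choose representatives $\lambda_a\in a$.

Let $a\in T_t\setminus\partial_t$ and $h\in\mathcal H$. If (i) fails, then $h(\lambda_az)\in R$ for some $z\in P$. For each $\lambda\in a\cap I_w^\circ$ we then have $hS_\lambda=S_{\lambda'}$ with $\lambda'\in I'$. These paths $\lambda'$ are distinct and lie in a single class $b$. So $|b|\ge t$, and (ii) holds.

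Step 1 now applies. It makes $I_R(z)$ strictly smaller for every $z\in P$. After finitely many such moves the type has been eliminated. ∎

Put $\operatorname{Fix}(z)=\{h\in\mathcal H:h(z)=z\}$. For $\Pi\subseteq\mathcal H$, the condition $\operatorname{Fix}(z)\subseteq\Pi$ is open and the condition $\operatorname{Fix}(z)\supseteq\Pi$ is closed.

Call an arrow $\gamma$ *admissible* if $\operatorname{Fix}(r(\gamma))\subseteq\operatorname{Fix}(s(\gamma))$. **Admissible arrows form an open set.** Indeed, let $\gamma\in B$ be admissible. For $z$ near $s(\gamma)$ we have $\operatorname{Fix}(B(z))\subseteq\operatorname{Fix}(r(\gamma))$. By (R), $B^{-1}hB=h$ near $s(\gamma)$ for every $h\in\operatorname{Fix}(r(\gamma))$.

A set *serves* $z$ if it contains the range of an admissible arrow with source $z$. The points served by an open set form an open set.

**Proposition 4.2.** *Every compact open set $X$ contains a split set that serves every point of $X$.*

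*Proof.* Suppose not. By compactness and Zorn's lemma, there is a minimal closed invariant set $C$ such that no split subset of $X$ serves all of $C\cap X$.

For $x\in C\cap X$, let $\mathcal U(x)$ be the family of subsets of $\mathcal H$ that contain $\operatorname{Fix}(y)$ for some $y\in X$ in the orbit of $x$. Choose $x$ with $\mathcal U(x)$ maximal, and list the minimal members of $\mathcal U(x)$ as $\Pi_a$.

The points $y\in X$ of the orbit with $\operatorname{Fix}(y)=\Pi_a$ form a nonempty relatively open subset of the orbit. By (∗) this subset is infinite. So we can choose points $y_{a,i}$, $1\le i\le n$, in these sets, all distinct and mutually nonadjacent. Choose bisections with $B_{a,i}(x)=y_{a,i}$. For a small compact open neighbourhood $O$ of $x$:

* the sets $B_{a,i}(O)\subseteq X$ are disjoint and mutually nonadjacent;
* if $h\notin\Pi_a$, then $OB_{a,i}^{-1}hB_{a,i}O$ is empty;
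* if $h\in\Pi_a$, then this bisection is independent of $i$, by (R).

Hence $U=\bigcup_{a,i}B_{a,i}(O)$ is split.

Let $O^+$ be the saturation of $O$. For $z\in C\cap X\cap O^+$ we have $\mathcal U(z)\supseteq\mathcal U(x)$, so equality holds by maximality. Thus $\operatorname{Fix}(z)$ contains some $\Pi_a$, and $U$ serves $z$.

By minimality of $C$, some split $U'\subseteq X$ serves $(C\setminus O^+)\cap X$. Delete from $U'$ the points in or adjacent to $U$, together with their images under the matrix units of $U'$. All deleted points lie in $O^+$. The union of $U$ with what remains is split and serves $C\cap X$, a contradiction. ∎

## 5. Proof of Theorem A

Write $\epsilon_{ij}$ for the standard matrix units, and $A_\infty=\ell^\infty(A)/c_0(A)$. Order zero maps are understood to be completely positive and contractive. We use two criteria for a separable unital $C^*$-algebra $A$.

* $A$ is $\mathcal Z$-stable if, for every $n\ge2$, there are an order zero map $\phi:M_n\to A_\infty\cap A'$ and $v\in A_\infty\cap A'$ with $v^*v=1-\phi(1)$ and $\phi(\epsilon_{11})v=v$ [RW, W].
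* $A$ is $\mathcal O_\infty$-stable if $A_\infty\cap A'$ contains two isometries with orthogonal ranges, since it then contains $\mathcal O_\infty$ unitally [TW].

Both properties pass to ideals, quotients and sequential inductive limits [TW].

The next lemma is a variant of a standard device; compare [KR, §7].

**Lemma 5.1.** *Let $\phi_0,\psi:M_n\to B$ be order zero maps into a unital $C^*$-algebra, with commuting ranges. There is an order zero map $\phi$ into the unital algebra they generate such that*
$$1-\phi(1)=(1-\phi_0(1))(1-\psi(1)),$$
*and $\phi(x)v=\phi_0(x)v$ whenever $\phi_0(1)v=v$.*

*Proof.* The universal unital algebra for such a pair consists of the continuous $f:[0,1]^2\to M_n\otimes M_n$ with $f(s,0)\in M_n\otimes1$ and $f(0,t)\in1\otimes M_n$. In it, $\phi_0(x)=s(x\otimes1)$ and $\psi(x)=t(1\otimes x)$.

Let $(u_\theta)_{0\le\theta\le1}$ be a unitary path from $1$ to the flip. Put $\rho=s+(1-s)t$ and $\theta=(1-s)t/\rho$. Define $\phi(x)=\rho\,u_\theta(x\otimes1)u_\theta^*$, with value $0$ at the origin. This has the required boundary values and satisfies $1-\phi(1)=(1-s)(1-t)$. It agrees with $\phi_0(x)$ on $s=1$, which gives the last assertion. ∎

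### 5.1. Order zero maps from split sets

Assume (∗). Fix a finite set $V^0$ of vertices, and put $V=\bigcup_{v\in V^0}Z(v)$ and $A=1_VC^*(\Lambda)1_V$. For $L\ge1$ consider the integer cubes $F=[2L,3L]^k$ and $F^+=[0,5L]^k$, and put
$$I=\{\lambda\in V^0\Lambda:d(\lambda)\in F^+\},\qquad X=\bigcup_{\lambda\in I}Z(s(\lambda)).$$
Let $\mathcal H$ consist of the nonempty sets $S_\lambda^{-1}S_\mu$ with $\lambda,\mu\in I$. It contains $Z(s(\lambda))$ for each $\lambda\in I$.

Call a bisection $t\subseteq\mathcal G_\Lambda|_X$ *compatible* if $t^{-1}ht\subseteq h$ for all $h\in\mathcal H$. Such a $t$ preserves the initial vertex of each infinite path in its domain. For $m\in F^+$ put
$$t_m=\bigcup_{\lambda\in V^0\Lambda^m}S_\lambda tS_\lambda^{-1}.$$
This is a bisection with source $V\cap\sigma^{-m}(s(t))$.

The algebra $A$ is the closed span of the elements $b=s_\alpha s_\beta^*$ with $r(\alpha),r(\beta)\in V^0$. Fix such a $b$, put $q=d(\alpha)-d(\beta)$, and take $L$ at least as large as every coordinate of $d(\alpha)$ and $d(\beta)$. Then
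$$b\,1_{t_m}=1_{t_{m+q}}\,b\qquad(m\in[L,4L]^k),\tag{5.1}$$
because both sides equal $\sum_\lambda s_{\alpha\lambda}1_ts_{\beta\lambda}^*$, summed over $\lambda\in s(\beta)\Lambda^{m-d(\beta)}$. Multiplication by $b$ translates functions along a bisection. It therefore respects pointwise maxima and pointwise square roots of nonnegative functions.

Let $U\subseteq X$ be $(\mathcal H,n)$-split. Its matrix units are compatible. For $\lambda,\mu\in I$, commutation with $US_\lambda^{-1}S_\mu U$ gives
$$(S_\lambda e_{ij}S_\lambda^{-1})(S_\mu e_{i'j'}S_\mu^{-1})\subseteq S_\mu e_{ij}e_{i'j'}S_\mu^{-1},$$
with equality when $\lambda=\mu$. So the sets $\bigcup_{m\in F^+}(e_{ij})_m$ are matrix units, and they preserve each $U_m=V\cap\sigma^{-m}(U)$. Let $\pi:M_n\to A$ be the associated homomorphism.

Choose $g:\mathbb Z^k\to[0,1]$ equal to $1$ on $F$, supported in $[L,4L]^k$, and $1/L$-Lipschitz for the sup norm. Define the order zero map
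$$\phi_U(x)=\big(\max_mg(m)1_{U_m}\big)\pi(x).$$
Then $\phi_U(\epsilon_{ij})=\max_mg(m)1_{(e_{ij})_m}$. By (5.1), moving $b$ past $\phi_U(x)$ replaces $g$ by its translate by $q$. Hence
$$\|[b,\phi_U(x)]\|\le\|q\|_\infty\|x\|/L.\tag{5.2}$$

**Lemma 5.2.** *Let $Y\subseteq V$ be compact open and $\delta>0$. There are order zero maps $\psi:M_n\to A$, commuting as closely as desired with any given finite subset of $A$, such that $\psi(1)$ is a locally constant function on $V$ and*
$$\nu(Y\cap\{\psi(1)\ne1\})\le\delta\nu(Y)\quad\text{for all states }\nu.$$

*Proof.* Take $L$ large and fix $m\in F$. Apply Proposition 4.1 to $\sigma^m(Y)$, with tolerance $\delta/|V^0\Lambda^m|$, and let $\psi=\phi_U$. Then $\psi(1)=1$ on $U_m$, and
$$[Y\setminus U_m]\le|V^0\Lambda^m|\,[\sigma^m(Y)\setminus U],\qquad[\sigma^m(Y)]\le[Y].$$
This gives the estimate, and (5.2) gives approximate commutation. ∎

### 5.2. Absorbing the remainder

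**Proposition 5.3.** *Assume (∗). For every $n\ge2$ there are order zero maps $\phi_0,\psi:M_n\to A_\infty\cap A'$ with commuting ranges, and $v\in A_\infty\cap A'$, such that*
$$v^*v=1-\psi(1),\qquad\phi_0(\epsilon_{11})v=v.$$
*If all states are trivial, one can take $\psi=0$.*

*Proof.* Fix $L$, with $F,I,X,\mathcal H$ as above. List the subsets of $\mathcal H$ as $\Pi_1,\dots,\Pi_p$ in order of nonincreasing size, and put $\kappa=p|\mathcal H|+1$.

By Proposition 4.2, choose an $(\mathcal H,n\kappa)$-split set $U\subseteq X$ serving $X$. Its matrix units preserve $\operatorname{Fix}$, so $W=e_{11}$ also serves $X$. Let $\phi_0$ be the composition of $\phi_U$ with a unital embedding $M_n\to M_{n\kappa}$ sending $\epsilon_{11}$ to $\sum_{i\le\kappa}\epsilon_{ii}$.

**Step 1: admissible embeddings.** We choose maps $\psi_1,\dots,\psi_p$ from Lemma 5.2, together with bisections $T_1,\dots,T_p$ of admissible arrows with ranges in $W$. Put $D_0=V$ and
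$$D_j=\bigcap_{i\le j}\{\psi_i(1)\ne1\},\qquad D_j^*=\bigcup_{m\in F}\sigma^m(D_j),\qquad R_j=D_j^*\setminus\bigcup_{i\le j}s(T_i).$$
We arrange that $s(T_j)\subseteq R_{j-1}$, and that no $z\in R_j$ has $\operatorname{Fix}(z)\in\{\Pi_1,\dots,\Pi_j\}$.

At stage $j$, let $Q=\{z\in R_{j-1}:\operatorname{Fix}(z)=\Pi_j\}$. This set is compact, because larger values of $\operatorname{Fix}$ do not occur in $R_{j-1}$. The open set $\{y\in W:\operatorname{Fix}(y)\subseteq\Pi_j\}$ meets every orbit that meets $Q$. By compactness, there are a compact open subset $W'$ of it, a compact open set $Y$ with $Q\subseteq Y\subseteq R_{j-1}$, and $K\ge1$ with $[Y]\le K[W']$.

The set $Y'=V\cap\bigcup_{m\in F}\sigma^{-m}(Y)$ satisfies $[Y']\le|I|[Y]$. Choose $\psi_j$ by Lemma 5.2 for $Y'$ and $\delta=1/(2K|F||I|)$. Then every state satisfies
$$\nu(D_j^*\cap Y)\le|F|\,\nu(D_j\cap Y')\le\tfrac12\nu(W').$$
By Corollary 3.1, some bisection maps $D_j^*\cap Y$ into $W'$. Its arrows with source in $Q$ are admissible. Since admissibility is open, we can restrict it to an admissible bisection $T_j$ whose source contains $D_j^*\cap Q$. This completes stage $j$.

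At the end $R_p=\emptyset$. So $T=\bigcup_jT_j$ satisfies $s(T)\supseteq D_p^*$. On $T$, the source map is injective and the range map is at most $p$-to-one.

**Step 2: a compatible embedding.** The set
$$\mathcal B=\bigcup_{h\in\mathcal H}(T^{-1}hT\setminus h)$$
is compact open and symmetric. Each point is the source of at most $\kappa-1$ of its arrows.

It contains no isotropy. Indeed, an isotropy arrow of $T^{-1}hT$ at $z$ is the conjugate of an isotropy arrow of $h$ by the unique arrow of $T$ with source $z$. So it equals $(z,c(h),z)$, which belongs to $h$ by admissibility.

By compactness, $s(T)$ therefore has a finite partition into compact open sets, none containing both ends of an arrow of $\mathcal B$. Colour the points of these sets greedily, one set at a time. This gives a compact open partition $s(T)=E_1\sqcup\dots\sqcup E_\kappa$ with $E_i\mathcal BE_i=\emptyset$.

Put $t=\bigcup_{i\le\kappa}e_{i1}TE_i$. The set $e_{1i}he_{i'1}$ is empty for $i\ne i'$ and equals $WhW$ for $i=i'$. Hence
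$$t^{-1}ht=\bigcup_iE_iT^{-1}hTE_i\subseteq h.$$
Taking $h=Z(w)$ shows that the range map is injective on $t$. So $t$ is a compatible bisection, and its source contains $D_p^*$.

**Step 3: averaging.** Compatibility gives $t_m^{-1}t_{m'}\subseteq\Lambda^\infty$ for $m,m'\in F^+$. So if $a\in C_c(\mathcal G_\Lambda)$ is supported on $\bigcup_mt_m$, then $a^*a$ is the function $x\mapsto\sum_{s(\gamma)=x}|a(\gamma)|^2$ on the unit space. For $G\subseteq F^+$ define, using the *pointwise* square root,
$$y_G=\Big(\frac1{|F|}\sum_{m\in G}1_{t_m}\Big)^{1/2}.$$
Then $y_F$ is a contraction, $y_F^*y_F=1$ on $D_p$, and $\phi_0(\epsilon_{11})y_F=y_F$. By (5.1), $by_F=y_{F+q}b$. Since $(\sqrt u-\sqrt{u'})^2\le|u-u'|$,
$$\|[b,y_F]\|^2\le\|y_{F+q}-y_F\|^2\le|F\triangle(F+q)|/|F|.\tag{5.3}$$

**Step 4: limits.** Keep $L$, and hence $p$ and $\phi_0$, fixed. Repeat Steps 1–3 for $l=1,2,\dots$. In the $l$th round, require each $\psi_j$ to commute within $1/l$ with the earlier maps of that round and with the first $l$ terms of a dense sequence in $A$.

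We obtain $p$ order zero maps into $A_\infty\cap A'$ with commuting ranges. Repeated use of Lemma 5.1 merges them into one map $\psi$, with $f:=1-\psi(1)=\prod_j(1-\psi_j(1))$. The elements $y_F$ define $y\in A_\infty$ with $y^*yf=f$. Thus $v=yf^{1/2}$ satisfies the two required identities, and $\psi$ commutes with $\phi_0(M_n)\subseteq A$.

By (5.2) and (5.3), $\phi_0$ and $v$ become approximately central as $L\to\infty$. A diagonal argument places all the data in $A_\infty\cap A'$.

If all states are trivial, the zero map satisfies Lemma 5.2, so every $\psi_j$ may be taken to be zero. ∎

### 5.3. The equivalences

**Part 1.** (a)⇒(b). Elementary algebras are not $\mathcal Z$-stable, and $\mathcal Z$-stability passes to subquotients.

(b)⇒(c). An atom in $T_{\Lambda/H}$ gives a vertex of $\Lambda/H$ whose cylinder is a single point. The corresponding corner of the quotient $C^*(\Lambda/H)$ is the $C^*$-algebra of an abelian isotropy group. It has a character, which yields an elementary subquotient.

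(c)⇒(a). Suppose that $Z(\lambda)$ meets the orbit of $x$ only in $x$. The set $H$ of vertices whose cylinders miss this orbit is hereditary and saturated. If $\alpha\in s(\lambda)\Lambda$ and $s(\alpha)\notin H$, then $\lambda\alpha$ is an initial segment of $x$. So $s(\lambda)(0)$ is an atom of $T_{\Lambda/H}$. Hence (c) implies (∗).

Take $\phi_0,\psi,v$ from Proposition 5.3, and $\phi$ from Lemma 5.1. Then $v'=v(1-\phi_0(1))^{1/2}$ satisfies $v'^*v'=1-\phi(1)$ and $\phi(\epsilon_{11})v'=v'$. So $A$ is $\mathcal Z$-stable. The algebra $C^*(\Lambda)$ is the inductive limit of these corners.

**Part 2.** (a)⇒(b) is standard.

(b)⇒(c). A nontrivial state gives an invariant probability measure on some $Z(w)$, and hence a tracial state on the corresponding corner. This contradicts pure infiniteness.

(c)⇒(d) follows from Corollary 3.1, and (d)⇒(c) is immediate.

(c)⇒(a). Counting points on an orbit with an isolated point defines a nontrivial state, so (∗) holds. Apply Proposition 5.3 with $n=2$ and $\psi=0$. Then $v$ and $\phi_0(\epsilon_{21})v$ are isometries in $A_\infty\cap A'$ with orthogonal ranges. So each corner $A$, and hence $C^*(\Lambda)$, is $\mathcal O_\infty$-stable. ∎

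## 6. Classification and examples

**Proof of Theorem B.** Both graphs are cofinal and aperiodic, and both monoids are simple as $\mathbb Z^2$-monoids. If the monoids have atoms, both algebras are elementary, by Theorem A and simplicity. Aperiodicity excludes this case when the vertex set is finite.

So assume there are no atoms. Both algebras are then $\mathcal Z$-stable by Theorem A. They are nuclear and satisfy the UCT [KP].

Let $K$ be the group completion of $T_\Lambda$. It is the $K_0$-group of the AF algebra $C^*(\Lambda\times_d\mathbb Z^2)$, whose crossed product by $\mathbb Z^2$ is stably isomorphic to $C^*(\Lambda)$. By [Ev, §3], $K_1(C^*(\Lambda))\cong H_1(\mathbb Z^2,K)$, the group $K^{\mathbb Z^2}$ is free abelian, and there is an exact sequence
$$0\to H_0(\mathbb Z^2,K)\to K_0(C^*(\Lambda))\to K^{\mathbb Z^2}\to0.$$
Its first map is induced by inclusion in the crossed product, so it sends $v(m)$ to $[p_v]$. An isomorphism $\theta:T_\Lambda\to T_\Omega$ therefore yields isomorphisms of $K$-groups, with the one on $K_0$ extending the map induced by $\theta$ on $H_0$.

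Choose $0\ne a\in T_\Lambda$. Represent $a$ and $\theta(a)$ by finite direct sums of vertex projections, and consider the corresponding unital corners of matrix algebras. The $K_0$-isomorphism preserves the classes of their units.

A gauge-invariant trace satisfies $\tau(s_\lambda s_\mu^*)=\delta_{\lambda,\mu}\tau(p_{s(\lambda)})$. Conversely, by cofinality, a nontrivial state is finite and strictly positive on vertices, and it defines such a trace. So the trace simplex of the first corner is $\{\nu:\nu(a)=1\}$, and $\theta$ identifies the two trace simplices.

It remains to check the pairing with $K_0$ when a nontrivial state $\nu$ exists. It suffices to show that $K^{\mathbb Z^2}=0$ in that case. At a sufficiently late stage of the direct limit, a fixed element is represented by $f\in\mathbb Z\Lambda^0$ with $fA_i=f$, where $A_1,A_2$ are the vertex matrices. Then $|f|\le|f|A_i$, and pairing with $\nu$ forces equality. So the support of $f$ is finite and hereditary.

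If this support is nonempty, choose $w$ in it with $\nu(w)$ minimal. The equation $\nu(w)=\sum_{\lambda\in w\Lambda^m}\nu(s(\lambda))$ forces $|w\Lambda^m|=1$ for all $m$. Then $w(0)$ is an atom, a contradiction.

Unital, simple, separable, nuclear, $\mathcal Z$-stable UCT algebras are classified by $K_0$, the unit class, $K_1$, the trace simplex and the pairing (see [CGSTW]). So the two corners are isomorphic. They are full, which gives the stable isomorphism. For the last assertion take $a=\sum_vv(0)$. ∎

The criterion in Theorem A(2) has an algebraic counterpart over every field $\mathsf k$.

**Proposition 6.1.** *Suppose $\operatorname{KP}_{\mathsf k}(\Lambda)$ is simple. It is purely infinite if all states are trivial, and stably finite otherwise.*

*Proof.* The graph is cofinal and aperiodic. For $x\ne0$ there are $a,b$ and a vertex $w$ with $axb=p_w$ [ACHR, Proposition 4.9]. So every nonzero right ideal contains an idempotent $xbp_wa$ equivalent to a vertex idempotent. If all states are trivial, then $2w\le w$ in $M_\Lambda$, and this idempotent is infinite.

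Otherwise take a state $\nu$ that is finite and positive on vertices. With $V^0,V$ as in Section 5, consider the simple unital ring $R=M_j(1_V\operatorname{KP}_{\mathsf k}(\Lambda)1_V)$. For finite $G\subseteq\mathbb N^k$ put
$$H_G=\operatorname{span}\{s_\lambda:\lambda\in V^0\Lambda,\ d(\lambda)\in G\}^{\oplus j}.$$
For spaces $H=\bigoplus_wHp_w$, put $\dim_\nu H=\sum_w\nu(w)\dim(Hp_w)$. Then $\dim_\nu H_G=j|G|\nu(V)$.

Suppose $ab=1$ in $R$ and $e=1-ba\ne0$. Write $1=\sum_{i=1}^Nx_iey_i$. Let $G=[L,2L]^k$ with $L$ large. Let $G^+$ and $G^{++}$ be successive enlargements of $G$ by a fixed constant bounding the degrees occurring in these elements. Then
$$H_G\subseteq\sum_ix_ieH_{G^+},\qquad bH_{G^+}\oplus eH_{G^+}\subseteq H_{G^{++}}.$$
Since $b$ acts injectively, $|G|\le N(|G^{++}|-|G^+|)$. This fails for large $L$. ∎

**Example 6.2 (the trace hypothesis is needed).** Take vertices $v_0,v_1,\dots$, with one loop $f_j$ of degree $e_2$ at each $v_j$. For $j\ge1$ let $E_j=v_{j-1}\Lambda^{e_1}v_j$ have $4^j$ elements. Given permutations $\pi_j$ of $E_j$, impose $f_{j-1}e=\pi_j(e)f_j$.

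The talented monoid does not depend on the $\pi_j$. The only invariant probability measure on $Z(v_0)=\prod_jE_j$ is the uniform product measure $\mu$. Consider two choices, each giving a cofinal, aperiodic 2-graph.

* Each $\pi_j$ is a cycle of length $4^j$. The groupoid is principal, so the algebra has a unique trace up to scalars.
* Each $\pi_j$ is a cycle of length $2^j$ and fixes the other edges. The fixed set of $\sigma^{e_2}$ in $Z(v_0)$ has measure $\prod_j(1-2^{-j})>0$. So $a\mapsto\int\sum_{\gamma\in x\mathcal G_\Lambda x}a(\gamma)\,d\mu(x)$ is a second tracial state on the corner at $v_0$.

The two simple algebras have the same talented monoid and are not stably isomorphic. The second groupoid has nontrivial isotropy on a set of positive measure. Both algebras are $\mathcal Z$-stable by Theorem A.

**Example 6.3 (unperforation fails in rank two).** On vertices $v_0,v_1,\dots$, consider the relations
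$$v_j=v_{j+1}+2v_{j+2},\qquad v_j=v_{j+1}+4v_{j+3}.$$
The two vertex matrices commute, so they come from a 2-graph [KP, §6], which is cofinal. In $M_\Lambda$,
$$4v_1=2v_1+2v_2+4v_3=2v_0.$$
If $v_0\le2v_1$, the faithful state $v_j\mapsto2^{-j}$ forces $v_0=2v_1$. The homomorphism $M_\Lambda\to\mathbb Z/2$, $v_j\mapsto1$, rules this out. So $M_\Lambda$ is not unperforated.
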